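\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title{On Probabilistic Determinization of B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinization of a B\"uchi automaton with $n$ states costs $2^{\Theta(n\log n)}$ states. Several relaxations of determinism resolve choices by tossing coins, and the resulting automata can be exponentially smaller than deterministic ones. We prove that coin tossing does not reduce the worst-case cost of determinization, even when errors are allowed. There are B\"uchi automata with $n$ states over two letters for which every bounded-error probabilistic automaton needs $2^{\Omega(n\log n)}$ states. The bound holds for arbitrary Muller conditions on transitions, arbitrary real transition probabilities, and two-sided error as large as $\frac12-n^{-1/4+\varepsilon}$. Thus, Safra's construction is optimal, up to the constant in the exponent, also among randomized constructions. The same bound follows for stochastically resolvable automata, when the memory of the resolver is counted, and it applies already to the translation of semantically deterministic parity automata with three priorities.
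\end{abstract}

\section{Introduction}

Specifications of nonterminating systems are commonly given by nondeterministic B\"uchi automata on infinite words (NBWs). Many algorithms that use such specifications have to follow a single run of the automaton, and so they start by determinizing it. On finite words, determinization amounts to storing a set of states. On infinite words, it also has to maintain an order on the states. Safra's construction \cite{Saf88} and its successors \cite{Pit07} turn an NBW with $n$ states into a deterministic automaton with $2^{O(n\log n)}$ states, and the logarithmic factor in the exponent cannot be avoided \cite{Mic88,Lod99,Yan08,CZ09}.

This cost has motivated a search for weaker forms of determinism. In a \emph{history-deterministic} automaton, choices can be resolved from the prefix read so far \cite{HP06,KS15}. In a \emph{good-for-MDPs} automaton, they can be resolved when the input is generated by a Markov decision process \cite{HPSSTW20}. In a \emph{semantically deterministic} (SD) automaton, all the available choices lead to states with the same language \cite{AKL21}. Abu Radi and Kupferman \cite{AK23} showed that SD B\"uchi and co-B\"uchi automata can be exponentially smaller than history-deterministic ones, and that their decision problems are as hard as those of nondeterministic automata.

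No single choice is fatal in an SD automaton, and it is therefore tempting to make the choices at random. This idea has recently led to several models. Henzinger, Prakash, and Thejaswini \cite{HPT25} study \emph{stochastically resolvable} automata, in which a randomized strategy almost surely finds an accepting run on every word in the language. These lie between history-deterministic and SD automata, and can be exponentially more succinct than the former. Paul et al.\ \cite{PPSTTY25} only require the strategy to succeed with probability at least $\lambda$. The consistent \emph{layered automata} of Casares, L\"oding, and Walukiewicz \cite{CLW26} also have the property that a random run is almost surely correct. All three models yield \emph{probabilistic automata} \cite{Rab63,BG05,BGB12} with a gap between the acceptance probabilities of words inside and outside the language.

The basic question about these models is whether randomness can replace the order maintained by Safra's construction. There is some reason to hope so. Every NBW has an equivalent good-for-MDPs automaton with $2^{O(n)}$ states \cite{HPSSTW20}. It also has a probabilistic automaton with $2^{O(n)}$ states that accepts exactly the words in its language with positive, though possibly vanishing, probability \cite{BG05}. Moreover, the classical lower bounds do not carry over. They paste infinitely many finite runs into a single run with the wrong verdict, and in a probabilistic automaton such a run may have probability zero. We know of no published lower bound for bounded-error automata beyond the $2^{\Omega(n)}$ that follows, already on finite words, from one-way communication complexity \cite{KNR99}.

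In this paper we answer the question negatively, with a tight bound. Translating an NBW to a probabilistic automaton that is correct with probability at least $\frac23$ on every word requires $2^{\Omega(n\log n)}$ states. We place no restriction on the transition probabilities or on the Muller condition, and the gap may shrink polynomially with $n$. Table~\ref{tab} compares the result with known bounds.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l||c|c|}
\hline
Target automaton & States & Reference\\ \hline\hline
Deterministic & $2^{\Theta(n\log n)}$ & \cite{Saf88,Lod99,Yan08}\\ \hline
Probabilistic, almost surely correct & $2^{\Theta(n\log n)}$ & Theorem~\ref{thm:tight}\\ \hline
Probabilistic, bounded two-sided error & $2^{\Theta(n\log n)}$ & Theorem~\ref{thm:tight}\\ \hline
Resolvable with constant probability, memory included & $2^{\Theta(n\log n)}$ & Theorem~\ref{thm:resolver}\\ \hline
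Probabilistic, positive acceptance probability & $2^{O(n)}$ & \cite{BG05}\\ \hline
Good for MDPs & $2^{O(n)}$ & \cite{HPSSTW20}\\ \hline
\end{tabular}
\caption{The worst-case cost of translating an NBW with $n$ states.}
\label{tab}
\end{table}

Let us outline the proof. The states of our B\"uchi automaton serve as wires, and an input word is a circuit that permutes, copies, merges, cuts, and marks them. The main obstacle is that a probabilistic automaton can be idle almost all the time: a test that it starts with a tiny probability at every step is almost surely performed infinitely often. It is therefore not enough to find states in which the automaton is fooled. We need an input, fixed in advance, that takes most of the runs there.

We first identify sets of states, called \emph{blind components}, in which the automaton cannot tell certain accepted inputs from rejected ones. We then show that runs that lead to a blind component can be reproduced on inputs that act on only a few wires. This is possible because a small automaton verifies only a few of the connections that it reads. Such inputs do not disturb runs that are already in a blind component, so repeating them moves probability into blind components and never out of them. The only defense is to remember, with noticeable probability, something about the arrangement of the wires. We force the automaton to do so for polynomially many groups of wires, and show that doing so for $m$ groups at once costs $m^{\Omega(n)}$ states.

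Three ingredients have earlier sources. Viewing letters as relations on states is the full-automata technique of Sakoda and Sipser \cite{SS78} and Yan \cite{Yan08}. Limits of iterated words are used in the study of the value-1 problem for probabilistic automata \cite{FGO12}. Finally, making an automaton forget, by words that have no effect on the language, is in the spirit of Sipser's lower bound for sweeping automata \cite{Sip80}.

\section{Preliminaries}

\subsection{Nondeterministic and Probabilistic Automata}

We write $[k]$ for $\{1,\ldots,k\}$. A \emph{nondeterministic automaton} over an alphabet $\Sigma$ has a finite set of states, an initial state, a finite set $\Delta$ of transitions, and an acceptance condition. Each transition has a source, a letter, and a target. We allow parallel transitions and missing transitions. The \emph{size} of an automaton is its number of states.

A \emph{Muller condition} is a set $\alpha\subseteq 2^\Delta$. A run is accepting if the set of transitions that it takes infinitely often is in $\alpha$. The B\"uchi, co-B\"uchi, parity, Rabin, and Streett conditions, on states or on transitions, are special cases. In particular, an accepting run of an NBW visits accepting states infinitely often, and an accepting run of a \emph{tNBW} takes accepting transitions infinitely often. In a \emph{parity} automaton, transitions have priorities, and the highest priority taken infinitely often has to be even. The language $L(\A)$ of an automaton $\A$ consists of the words that have an accepting run. The automaton is \emph{SD} if, for every state and letter, all the successors accept the same language.

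A \emph{probabilistic Muller automaton} (PMW) $\PP$ has a finite set $S$ of states, an initial distribution, a finite set $\Delta$ of transitions, and a Muller condition $\alpha$. Each transition has a positive probability, and the probabilities of the transitions with a given source and letter sum to $1$. We write $\PP(w)$ for the probability that the run on $w\in\Sigma^\omega$ is accepting. We say that $\PP$ recognizes $L$ \emph{with gap} $\gamma>0$ if there is a threshold $\theta$ such that
\[
\PP(w)\ge\theta+\gamma \text{ for all } w\in L,\qquad \PP(w)\le\theta \text{ for all } w\notin L .
\]
Thus, error at most $\frac13$ gives gap $\frac13$, and almost-sure correctness gives gap $1$.

\subsection{Kernels}

Fix a PMW $\PP$. A \emph{kernel} $F$ assigns to each state a probability distribution on $2^\Delta\times S$. We think of $F$ as \emph{outputting} a set of transitions and \emph{leading} to a state. We write $s\go{F}s'$ if $F$ leads from $s$ to $s'$ with positive probability. The product $FF'$ applies $F$, then applies $F'$, and outputs the union of the two outputs. A finite word is identified with the kernel that runs $\PP$ on it and outputs the set of transitions taken. Concatenation of words is then the product of kernels.

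For $M\subseteq\Sigma^+$, let $\hull{M}$ be the closed convex hull of the words in $M$. If $F\in\hull{M}$ and $F'\in\hull{M'}$, then $FF'\in\hull{MM'}$. Also, if all the words in $M$ lead from a set $C$ of states only into a set $C'$, then so do all the kernels in $\hull{M}$.

For a nonempty countable family $\F$ of kernels, let $\mix(\F)$ be some fixed convex combination of its members in which all weights are positive. For a kernel $F$, let
\[
F^\infty=\lim_{k\to\infty}\frac1k\sum_{j=1}^k F^j .
\]
The limit exists, as the powers of $F$ describe a finite Markov chain on $2^\Delta\times S$. If $M$ is closed under concatenation, then $\hull{M}$ is closed under products, $\mix$, and $(\cdot)^\infty$.

A \emph{bottom component} of a relation on a finite set is a strongly connected component that no edge leaves. The following are standard properties of finite Markov chains.

\begin{proposition}\label{prop:markov}
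Let $F$ be a kernel.
\begin{enumerate}[label=(\alph*)]
\item $FF^\infty=F^\infty F=F^\infty F^\infty=F^\infty$.
\item We have $s\go{F^\infty}s'$ iff $s'$ lies in a bottom component of $\go{F}$ and is reachable from $s$ by one or more $\go{F}$ steps.
\item From every state of a bottom component $C$ of $\go{F}$, the kernel $F^\infty$ almost surely outputs the set of all transitions that $F$ may output from states in $C$.
\end{enumerate}
\end{proposition}

The correctness of $\PP$ enters our proof only through the next lemma.

\begin{lemma}\label{lem:gap}
Assume that $\PP$ recognizes $L$ with gap $\gamma$. Let $M_0,M_1\subseteq\Sigma^+$ satisfy $\Sigma^*M_0^\omega\cap L=\emptyset$ and $\Sigma^*M_1^\omega\subseteq L$, and let $F_0\in\hull{M_0}$ and $F_1\in\hull{M_1}$. Call a set $C\subseteq S$ \emph{neutral} if there is $\Lambda\subseteq\Delta$ such that, from every state in $C$, both $F_0$ and $F_1$ almost surely output $\Lambda$ and lead into $C$. Then every $F\in\hull{\Sigma^+}$ leads from the initial distribution into the union of the neutral sets with probability at most $1-\gamma$.
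\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, consider the process that applies $F,F_b,F_b,\ldots$. Let $v_b$ be the probability that the set of transitions that occur in infinitely many outputs is in $\alpha$.

Fix $\eta>0$. Approximate the $k$-th kernel of the process, within total variation distance $\eta2^{-k}$ from every state, by a finite convex combination of words. For $k\ge2$, take these words from $M_b$. Drawing the words independently gives a random word in $\Sigma^*M_b^\omega$. The run of $\PP$ on it can be coupled with the process so that the two agree forever with probability at least $1-\eta$. As $\eta$ is arbitrary, $v_0\le\theta$ and $v_1\ge\theta+\gamma$.

When $F$ leads into a neutral set, the two processes have the same verdict. Hence, the probability that this does not happen is at least $v_1-v_0\ge\gamma$.
\end{proof}

\section{The Witness Automata}

In this section we define the automata for the lower bound, state the bound, and establish what a small PMW is unable to observe.

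The tNBW $\A_n$ has the states $[n]$, called \emph{wires}, and an initial state $q_0$. On every letter, $q_0$ can stay in place or move to any wire. There are five letters. Their transitions on the wires are given by the following relations:
\begin{itemize}
\item the cyclic permutation $(1\,2\,\cdots\,n)$;
\item the transposition $(1\,2)$;
\item the identity together with the pair $(1,2)$;
\item the identity without the pair $(1,1)$;
\item the identity.
\end{itemize}
The only accepting transition is the loop on wire $1$ with the last letter. Let $L_n=L(\A_n)$.

\begin{theorem}\label{thm:main}
Let $0<\gamma\le1$, let $m\ge2$ be an integer, let $r$ be a positive multiple of $m$, and let $\ell=\lceil 3m/\gamma\rceil$. If $n\ge 8m\ell^4+3r$, then every PMW that recognizes $L_n$ with gap $\gamma$ has at least $(m!)^{r/m}$ states.
\end{theorem}

The proof is completed in Section~\ref{sec:final}. Until then, we fix the parameters, and assume toward a contradiction that $\PP$ recognizes $L_n$ with gap $\gamma$ and that
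\begin{equation}\label{eq:small}
|S|<(m!)^{r/m}\le m^r .
\end{equation}
We reserve the following disjoint sets of wires:
\begin{itemize}
\item \emph{groups} $G_1,\ldots,G_{\ell^2}$, each of size $\ell(m+2m\ell)$;
\item a set $X$ of size $5m\ell^4+2r$;
\item a set $Y$ of size $r$.
\end{itemize}
Let $V_t=G_1\cup\cdots\cup G_t$. Since $|V_t|\le3m\ell^4$, there are enough wires.

The \emph{effect} of a finite word is the set of pairs $(x,y)$ of wires such that $\A_n$ has a path from $x$ to $y$ on the word. A pair is \emph{marked} if some such path takes the accepting transition. Effects compose from left to right. We write $xR$ for the set of successors of $x$ in $R$, and similarly for sets of wires. Accordingly, permutations act on the right. Relations have no marked pairs unless we say otherwise.

A word \emph{implements} $R$ if its effect is exactly $R$, marks included. For a set $V$ of wires, a word \emph{acts as} $\pi\in\Sym(V)$ \emph{on} $V$ if its effect $R$ satisfies $\id_V R=\pi$. Here, the pairs of $R$ that start outside $V$ are arbitrary.

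The first two letters generate $\Sym([n])$. Hence, there are words that add an arbitrary pair to the identity, cut an arbitrary wire, or mark an arbitrary wire. Every effect for which we need a word is a product of these operations and permutations. For example, let $R\subseteq A\times B$ with $A$ and $B$ disjoint. Cutting the wires outside $A$ and adding the pairs of $R$ implements $\id_A\cup R$, and then cutting $A$ implements $R$.

\subsection{Classes of States}

For a nonempty set $V\subsetneq[n]$, let $I_V$ be the set of words that implement $\id_V$, and let $J_V=\mix(I_V)^\infty$. A \emph{$V$-class} is a bottom component of $\go{\mix(I_V)}$.

Since $I_V$ is closed under concatenation, $J_V\in\hull{I_V}$. Also, for all states $s,s'$ in the same $V$-class, there is $u\in I_V$ with $s\go{u}s'$. The kernel $J_V$ always leads into $V$-classes. From a state in a $V$-class, it leads exactly to the states of that class.

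\begin{lemma}\label{lem:action}
For every $V$-class $c$ and $\pi\in\Sym(V)$, there is a $V$-class $c\pi$ such that all the words that act as $\pi$ on $V$ lead from $c$ only into $c\pi$. This defines an action of $\Sym(V)$ on the $V$-classes.
\end{lemma}

\begin{proof}
Let $D$ be the set of states reachable from $c$ by words that implement $\pi$. Consider $t,t'\in D$, and a state $t''$ that is equal to $t$ or reachable from it by a word in $I_V$. Then $t''\in D$, so a word that implements $\pi^{-1}$ leads from $t''$ into $c$. From there, a word in $I_V$ followed by a word that implements $\pi$ reaches $t'$. The concatenation of these three words is in $I_V$. Hence, $D$ is contained in a single $V$-class, which we call $c\pi$.

Now let $u$ act as $\pi$ on $V$. Every state of $c$ is reachable from $c$ by some $v\in I_V$, and $vu$ implements $\pi$. So $u$ leads from $c$ only into $c\pi$. The laws of an action follow by concatenating words.
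\end{proof}

For the rest of this section, $V$ is one of the sets $V_t$. For $V$-classes $c,d$ and a kernel $F$, we write $c\go{F}d$ if $s\go{FJ_V}s'$ for some $s\in c$ and $s'\in d$. Permutations of subsets of $V$ are extended to $V$ by the identity.

\subsection{Opaque Events}

We now describe a way to present a relation to $\PP$ so that $\PP$ can verify only a small part of it. An \emph{opaque event} is a kernel $uJ_Xv$, where
\begin{itemize}
\item $u$ implements $\{(\src(p),p):p\in X\}$, for a function $\src:X\to V$, and
\item $v$ implements the graph of a partial function $\tgt$ from $X$ to $V$.
\end{itemize}
Its \emph{effect} is $R=\{(\src(p),\tgt(p)):\tgt(p)\text{ is defined}\}$. Thus, every pair of $R$ passes through a wire of $X$, and $J_X$ is applied in the middle. Note that the event lies in the closed convex hull of the words that implement $R$.

\begin{lemma}[Renaming]\label{lem:rename}
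Let $F$ be an opaque event with effect $R\subseteq V\times V$, let $c\go{F}d$, and let $\sigma,\tau\in\Sym(V)$. Then $c\sigma\go{F'}d\tau$ for some opaque event $F'$ with effect $\sigma^{-1}R\tau$. The same holds for words in place of opaque events, where $R$ may have marked pairs.
\end{lemma}

\begin{proof}
Choose $s\in c$, $s'\in d$, and $w\in I_V$ with $s\go{Fw}s'$. By Lemma~\ref{lem:action}, some word $w_1$ that implements $\sigma^{-1}$ reaches $s$ from a state of $c\sigma$. Let $w_2$ implement $\tau$, and take $F'=w_1Fww_2$. If $F=uJ_Xv$, then $F'=(w_1u)J_X(vww_2)$ is opaque too.
\end{proof}

The assumption~\eqref{eq:small} is used only in the next two lemmas. A wire $x\in V$ is \emph{active} in a relation $R$ if $xR\ne\{x\}$. The first lemma says that a step on an opaque event depends on fewer than $m$ of the active wires. The others can be routed along any permutation that the effect contains.

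\begin{lemma}[Thinning]\label{lem:thin}
Let $F$ be an opaque event with a reflexive effect $R$, let $c\go{F}d$, and let $H\subseteq V$. There is a set $P\subseteq H$ of fewer than $m$ wires, all active in $R$, with the following property. For every $\rho\in\Sym(H)$ with $\rho\subseteq R$, there is an opaque event $F'$ with $c\go{F'}d$ whose effect $R'$ satisfies
\[
\begin{array}{ll}
xR'=xR & \text{for } x\in V\setminus H,\\
xR'=\{x\rho\} & \text{for } x\in H\setminus P,\\
x\rho\in xR'\subseteq HR & \text{for } x\in P.
\end{array}
\]
\end{lemma}

\begin{proof}
Let $F=uJ_Xv$. Choose $s\go{u}s_1\go{J_X}s_2\go{vJ_V}s'$ with $s\in c$ and $s'\in d$, and let $C$ be the $X$-class of $s_2$. For distinct $p,q\in X$, say that $q$ can \emph{overwrite} $p$ if some word that implements $\id_{X\setminus\{p\}}\cup\{(q,p)\}$ leads, with positive probability, from a state of $C$ to a state of $C$. Call $p$ and $q$ \emph{twins} if each can overwrite the other.

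We claim that every set $D\subseteq X$ of size $m$ contains twins. For $f:Y\to D$, let $u_f$ implement $\id_X\cup\{(f(y),y):y\in Y\}$. By~\eqref{eq:small}, there are $f\ne g$ and a state $t$ with $s_2\go{u_f}t$ and $s_2\go{u_g}t$. Choose $y$ such that $p=f(y)$ and $q=g(y)$ differ, and let $w$ implement $\id_{X\setminus\{p\}}\cup\{(y,p)\}$. Since $u_fw\in I_X$, the word $w$ leads from $t$ into $C$. Hence, $u_gw$ shows that $q$ can overwrite $p$. Exchanging $f$ and $g$ proves the claim.

Let $X'$ be the set of wires in the domain of $\tgt$ whose source is an active wire of $H$. Let $D$ be a maximal subset of $X'$ without twins, and let $P=\src(D)$. Then $|P|\le|D|<m$, and every wire of $X'\setminus D$ can be overwritten by a wire of $D$.

Given $\rho$, choose for every active $x\in H$ a wire $p_x\in X'$ with source $x$ and target $x\rho$. Extend $u$ to a word $u'$ as follows. First append a word in $I_X$ that reaches $s_2$ from $s_1$. Then overwrite, one at a time and by wires of $D$, all the wires of $X'\setminus D$ other than the $p_x$. Before each overwriting word, insert a word in $I_X$ that reaches the state of $C$ from which that word may return to $C$.

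The word $u'$ may lead from $s$ into $C$, and from there $J_X$ may lead to $s_2$. So $F'=u'J_Xv$ is an opaque event with $c\go{F'}d$. Its source function differs from $\src$ only on the overwritten wires, whose sources are now in $P$. An active wire $x\in H\setminus P$ keeps only the pair carried by $p_x$. An inactive wire $x\in H$ keeps its loop, and $x\rho=x$ since $\rho\subseteq R$. Thus, $R'$ is as required.
\end{proof}

The second lemma says that, given $m$ pairs of wires, $\PP$ can be confused about the order within one of them. It suffices to let earlier pairs feed that pair.

\begin{lemma}[Confusion]\label{lem:confuse}
Let $s$ be a state, let $y_1,z_1,\ldots,y_m,z_m$ be distinct wires of $V$, and let $\id_V\subseteq R_0\subseteq V\times V$ with $|R_0|\le5m\ell^4$. There are $a,a',b\in[m]$, with $a<b$ and $a'<b$, for which the following holds. Let $\id_V\subseteq R\subseteq R_0$ be such that the only pairs of $R$ that end in $y_b$ or $z_b$ are loops. Then there are opaque events $F$ and $F'$ with effects
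\[
R\cup\{(y_a,z_b),(z_a,y_b)\}
\quad\text{and}\quad
\bigl(R\cup\{(y_{a'},z_b),(z_{a'},y_b)\}\bigr)\cdot(y_b\,z_b),
\]
and a state $s'$, such that $s\go{F}s'$ and $s\go{F'}s'$.
\end{lemma}

\begin{proof}
In $X$, reserve one wire for each pair $(x,x')\in R_0$, and give it the source $x$. Reserve also $r$ \emph{cells} of two wires each. The remaining wires of $X$ get some fixed source. For $f:[r]\to[m]$, give the first and second wires of cell $j$ the sources $y_{f(j)}$ and $z_{f(j)}$. Let $u_f$ be a word for the resulting source function.

At least $(m!)^{r/m}$ functions $f$ take every value exactly $r/m$ times. By~\eqref{eq:small}, there are two such functions $f\ne g$ for which $u_fJ_X$ and $u_gJ_X$ may lead from $s$ to the same state. Let $b$ be the largest value with $f^{-1}(b)\ne g^{-1}(b)$. These two sets have the same size, so there are cells $j,j'$ with $f(j)=b\ne g(j)$ and $g(j')=b\ne f(j')$. Let $a=f(j')$ and $a'=g(j)$. By the choice of $b$, both are smaller than $b$.

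Given $R$, define $\tgt$ on the following wires only. The wire of a pair $(x,x')\in R$ with $x'\notin\{y_b,z_b\}$ has target $x'$. The first wire of cell $j$ and the second wire of cell $j'$ have target $y_b$. The second wire of cell $j$ and the first wire of cell $j'$ have target $z_b$. Let $v$ implement $\tgt$, and take $F=u_fJ_Xv$ and $F'=u_gJ_Xv$. These kernels may lead from $s$ to a common state.

In the effect of $F$, the predecessors of $y_b$ are $y_b,z_a$, and those of $z_b$ are $z_b,y_a$. In the effect of $F'$, the predecessors of $y_b$ are $z_b,y_{a'}$, and those of $z_b$ are $y_b,z_{a'}$. All other wires have the same predecessors as in $R$.
\end{proof}

\section{Forcing an Asymmetry}\label{sec:force}

In this section we show that $\PP$ can be forced to remember something about the arrangement of a group. We fix $t$, and write $G=G_t$, $V=V_t$, and $J=J_V$. Let $\Omega$ be the set of $V$-classes. A class $c\in\Omega$ is \emph{symmetric} if $c\pi=c$ for all $\pi\in\Sym(G)$.

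\begin{theorem}\label{thm:stage}
Let $M$ be the set of nonempty words that act as the identity on $V\setminus G$. For every $F\in\hull{\Sigma^+}$, there is $F'\in\hull{M}$ such that $FF'$ almost surely leads from the initial distribution into a $V$-class, and with probability greater than $\gamma/(3\ell)$ this class is not symmetric.
\end{theorem}

We work mostly on $\Omega$, using two consequences of the properties of $J$. First, the relation $\go{FJF'}$ on $\Omega$ is the composition of $\go{F}$ and $\go{F'}$. Second, suppose that $F=JFJ$. For all states $s\in c$ and $s'\in d$, we then have $s\go{F}s'$ iff $c\go{F}d$. In particular, the bottom components of $\go{F}$ on $S$ correspond to those on $\Omega$.

\subsection{Legal Events and Blind Components}

Partition $G$ into \emph{blocks} $B_1,\ldots,B_\ell$. Partition each $B_i$ into a set $W_i$ of size $m$ and a set $Z_i$ of size $2m\ell$. Let
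\[
U_i=B_1\cup\cdots\cup B_{i-1}\qquad\text{and}\qquad H_i=B_i\cup\cdots\cup B_\ell .
\]
The \emph{rank} of a wire is $2i-1$ in $W_i$, $2i$ in $Z_i$, and $2\ell+1$ in $V\setminus G$.

A relation $R$ on $V$ \emph{mixes} $Z_j$ if $Z_j\times Z_j\subseteq R$. It is \emph{legal on} $B_j$ if no pair that starts in $B_j$ decreases the rank, and either $R$ mixes $Z_j$ or no wire of $Z_j$ is active in $R$. For distinct $x,y\in V$, a \emph{transfer from $x$ to $y$} is a word that implements $\id_{V\setminus\{x\}}\cup\{(x,y)\}$, where the pair $(x,y)$ may be marked or unmarked. An \emph{event} is an opaque event or a transfer.

For $0\le i\le\ell$, the family $\E_i$ of \emph{legal events of level $i$} consists of
\begin{itemize}
\item all opaque events whose effect is reflexive, is legal on $B_1,\ldots,B_i$, and has no active wire outside these blocks, and
\item all transfers from a wire in $W_1\cup\cdots\cup W_i$ to a wire of higher rank.
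\end{itemize}
We let each level run much faster than the next one, by defining
\[
E_0=J,\qquad \Gamma_i=E_{i-1}\,\mix(\E_i)\,E_{i-1},\qquad E_i=\Gamma_i^\infty\qquad(1\le i\le\ell).
\]
By Proposition~\ref{prop:markov}(a), each $E_i$ is idempotent and satisfies $E_i=JE_iJ$.

For $i\ge1$, an \emph{$i$-component} is a bottom component of $\go{\Gamma_i}$ on $\Omega$. The $0$-components are the singletons of $\Omega$. An \emph{$i$-walk over} a family $\F$ of events is a path in $\Omega$ of the form
\[
\cdot\go{E_{i-1}}\cdot\go{F_1}\cdot\go{E_{i-1}}\ \cdots\ \go{F_k}\cdot\go{E_{i-1}}\cdot
\qquad\text{with } k\ge0 \text{ and } F_1,\ldots,F_k\in\F .
\]
As $E_{i-1}$ is idempotent, $i$-walks can be concatenated, and can be split between events. The $\go{\Gamma_i}$ steps are exactly the $i$-walks over $\E_i$ with one event.

\begin{lemma}\label{lem:basic}
Let $1\le i\le\ell$.
\begin{enumerate}[label=(\alph*)]
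\item The $\go{E_i}$ successors of a class form a union of $i$-components. For a class in an $i$-component $K$, they are exactly $K$. Every $i$-component is a union of $(i-1)$-components.
\item For $j\ge i$, every $\go{E_j}$ step can be expanded to an $i$-walk over $\E_j$ with at least one event.
\item Let $j<i$ and $\sigma\in\Sym(H_i)$. If $c\go{E_j}d$, then $c\sigma\go{E_j}d\sigma$. Also, $\sigma$ permutes the $j$-components.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:markov}(b), since $\Gamma_i$ ends with $E_{i-1}$. Part (b) follows from the same proposition by induction on $j$, since $\E_{j-1}\subseteq\E_j$.

Part (c) is proved by induction on $j$, and is trivial for $j=0$. For $j\ge1$, the wires of $H_i$ are inactive in the events of $\E_j$, and have higher rank than all the wires in $B_1,\ldots,B_j$. So conjugation by $\sigma$ preserves the conditions on the effects in the definition of $\E_j$. By Lemma~\ref{lem:rename} and the induction hypothesis, $\sigma$ is an automorphism of $\go{\Gamma_j}$, and the claim follows.
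\end{proof}

For $i\ge1$, an $i$-component $K$ is \emph{blind} if $K\pi=K$ for all $\pi\in\Sym(B_i)$. In a blind component, $\PP$ cannot tell $W_i$ from $Z_i$. The next two lemmas show that $\PP$ has to avoid blind components with probability at least $\gamma$, although they exist at most levels.

\begin{lemma}\label{lem:rare}
For every $F\in\hull{\Sigma^+}$ and $i\in[\ell]$, the probability that $F$ leads from the initial distribution into a class of a blind $i$-component is at most $1-\gamma$.
\end{lemma}

\begin{proof}
Let $M_0$ be the set of words whose effect is a relation on $V$ in which no pair decreases the rank and every marked pair increases it. This set is closed under concatenation, and $E_i\in\hull{M_0}$. No word in $\Sigma^*M_0^\omega$ is in $L_n$, as the rank along an accepting run would increase infinitely often.

Choose $x\in W_i$ and distinct $z,z'\in Z_i$. Let $w$ implement the transposition $(x\,z)$ of $V$, let $f\in\E_i$ be a marked transfer from $x$ to $z'$, and let
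\[
D=w\,E_{i-1}\,f\,E_{i-1}\,w .
\]
Define $D'$ in the same way, with $z$ and $z'$ exchanged. The events of $\E_{i-1}$ have loops on all of $B_i$, and those of $\E_i$ have loops on $Z_i$. So $D$ lies in the hull of the words in which $(z,z')$ is marked, and $D'$ lies in the hull of those in which $(z',z)$ is marked. Hence, $E_iDD'\in\hull{M_1}$, where $M_1$ is the set of words in which $(z,z)$ is marked. Clearly, $\Sigma^*M_1^\omega\subseteq L_n$.

We apply Lemma~\ref{lem:gap} with $F_0=E_i$ and $F_1=E_iDD'$. Let $K$ be a blind $i$-component, and let $C\subseteq S$ be the union of its classes. It suffices to show that $C$ is neutral. Let $\Lambda$ be the set of transitions that $\Gamma_i$ may output from $C$. By Proposition~\ref{prop:markov}, from every state of $C$, the kernel $E_i$ almost surely outputs $\Lambda$ and stays in $C$.

It remains to check that $D$ and $D'$ stay in $C$ and output subsets of $\Lambda$. This holds for $E_{i-1}fE_{i-1}$, which has positive weight in $\Gamma_i$. The word $w$ stays in $C$ because $K$ is blind. Finally, $ww\in I_V$, so every transition that $w$ may take from $C$ is output by $J$ from some state of $C$. Since $\Gamma_i=J\Gamma_i$, this transition is in $\Lambda$. The argument for $D'$ is the same.
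\end{proof}

\begin{lemma}\label{lem:exist}
Every $\ell$-component contains a class that lies in a blind $i$-component for more than $\ell-m$ of the indices $i\in[\ell]$.
\end{lemma}

\begin{proof}
Starting from the given component $K_\ell$, we choose $K_\ell\supseteq\cdots\supseteq K_0=\{d\}$, where $K_i$ is an $i$-component. If $K_i$ is blind, then $K_{i-1}\subseteq K_i$ is arbitrary. Otherwise, there are a transposition $\pi_i\in\Sym(B_i)$ and a class $c\in K_i$ with $c\pi_i\notin K_i$, and we let $K_{i-1}$ be the $(i-1)$-component of $c$. By Lemma~\ref{lem:basic}(c), $K_{i-1}\pi_i$ is also an $(i-1)$-component, and so
\begin{equation}\label{eq:disjoint}
K_{i-1}\cap K_{i-1}\pi_i=\emptyset .
\end{equation}

Suppose that $K_i$ is not blind for $m$ indices $i_1<\cdots<i_m$, and write $\pi_{i_k}=(y_k\,z_k)$. Apply Lemma~\ref{lem:confuse} to a state of $d$ and to $R_0=\id_V\cup\bigcup_j(Z_j\times Z_j)$. This is allowed, since $|R_0|\le3m\ell^4+4m^2\ell^3\le5m\ell^4$. We obtain $a,a'<b$. Let $i=i_b$, note that $i\ge2$, and take $R=\id_V\cup\bigcup_{j<i}(Z_j\times Z_j)$.

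The lemma gives events $F,F'$ and a class $e$ with $d\go{F}e$ and $d\go{F'}e$. The wires $y_a,z_a,y_{a'},z_{a'}$ are in $U_i$. Hence $F\in\E_{i-1}$, and Lemma~\ref{lem:rename}, with $\sigma=\id$ and $\tau=\pi_i$, turns $F'$ into an event $F''\in\E_{i-1}$ with $d\go{F''}e\pi_i$.

Choose $e'$ with $e\go{E_{i-2}}e'$. By Lemma~\ref{lem:basic}(c), also $e\pi_i\go{E_{i-2}}e'\pi_i$. As $d\in K_{i-2}$, we have $d\go{E_{i-2}}d$. Thus, both $e'$ and $e'\pi_i$ are $\go{\Gamma_{i-1}}$ successors of $d$, and both are in $K_{i-1}$. This contradicts~\eqref{eq:disjoint}.
\end{proof}

\subsection{Covert Events}

We now define the events that move probability into blind components. For $T\subseteq B_i$, the family $\C_i(T)$ consists of
\begin{itemize}
\item all opaque events whose effect is reflexive, is legal on $B_1,\ldots,B_{i-1}$, and has fewer than $m$ active wires outside $U_i$, each of which lies in $T$ and has no successor in $U_i$;
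\item all transfers in $\E_{i-1}$; and
\item all transfers from a wire in $T$ to a wire outside $U_i$.
\end{itemize}
These events need not be legal, as they may act on wires of $Z_i$ without mixing it. A blind component does not notice this.

\begin{lemma}\label{lem:closed}
An $i$-walk over $\C_i(B_i)$ that starts in a blind $i$-component $K$ ends in $K$.
\end{lemma}

\begin{proof}
A walk with no events stays in $K$ by Lemma~\ref{lem:basic}(a). So it suffices to consider a walk from $c\in K$ to $d$ with one event, whose effect is $R$. We choose $\pi\in\Sym(B_i)$ as follows. If the event is opaque, then $\pi$ maps its active wires in $B_i$ into $W_i$. If it is a transfer from $x\in B_i$ to $y$, then $x\pi\in W_i$ and $y\pi\notin W_i$. Otherwise, $\pi$ is the identity.

In all cases, every event of the same kind with effect $\pi^{-1}R\pi$ is in $\E_i$. By Lemmas~\ref{lem:rename} and~\ref{lem:basic}(c), $c\pi\go{\Gamma_i}d\pi$. Since $c\pi\in K$, we get $d\pi\in K$, and so $d\in K$.
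\end{proof}

Fix sets $T_i\subseteq Z_i$ of size $2m(\ell-i+1)$. We call the events of $\C_i=\C_i(T_i)$ \emph{covert}. A permutation $\sigma\in\Sym(H_i)$ is \emph{$i$-admissible} if every wire outside $B_i$ that it maps into $B_i$ is mapped into $T_i$.

The next lemma is the heart of the proof. Up to renaming, covert events of level $i$ can reproduce legal events of all levels, and also covert events of level $i+1$. The idea is to use each mixing of a set $Z_j$ in order to place wires of $T_i$ at the few positions that are verified at its next mixing.

\begin{lemma}[Replay]\label{lem:replay}
Let $c$ be symmetric. Assume that there is an $i$-walk from $c$ to $d$
\begin{enumerate}[label=(\arabic*)]
\item over $\E_\ell$, or
\item over $\E_i\cup\C_{i+1}$, where $i<\ell$.
\end{enumerate}
Then there is an $i$-walk over $\C_i$ from $c$ to $d\sigma$, for some $i$-admissible $\sigma$.
\end{lemma}

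\begin{proof}
In case (1), the \emph{bags} are $Z_i,\ldots,Z_\ell$, and the \emph{free} wires are those of $W_i\cup\cdots\cup W_\ell$. In case (2), the only bag is $Z_i$, and the free wires are those of $W_i\cup T_{i+1}$. In both cases,
\begin{equation}\label{eq:count}
(\text{number of free wires})+m\cdot(\text{number of bags})=|T_i| .
\end{equation}

Let $F_1,\ldots,F_k$ be the events of the walk. If $F_j$ is opaque, then its effect $R_j$ is reflexive and legal on $B_1,\ldots,B_{i-1}$, has no pair from $H_i$ to $U_i$, and has no active wire outside $G$. Moreover, each of its active wires in $H_i$ is free or lies in a bag that $R_j$ mixes. If $F_j$ is a transfer, then it is in $\E_{i-1}$, or it goes from a free wire to a wire outside $U_i$.

\emph{Choosing the renamings.} For an opaque $F_j$, let $P_j$ be the set that Lemma~\ref{lem:thin} gives for this step of the walk and $H=H_i$. For a transfer, let $P_j=\emptyset$. We define sets $A_0,\ldots,A_k\subseteq H_i$, each consisting of the free wires and exactly $m$ wires of every bag.

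For a bag $Z$ and an index $j$, let $j'>j$ be the first index such that $F_{j'}$ mixes $Z$. We let $A_j\cap Z$ be a set of $m$ wires that contains $P_{j'}\cap Z$ and depends only on $Z$ and $j'$. If there is no such $j'$, we use a fixed set of $m$ wires of $Z$. Then $P_j\subseteq A_{j-1}$, and $A_j$ differs from $A_{j-1}$ only in bags that $F_j$ mixes. So there is $\rho_j\in\Sym(H_i)$ with $A_{j-1}\rho_j=A_j$ that moves wires only within such bags. If $F_j$ is opaque, then $\rho_j\subseteq R_j$. If it is a transfer, then $\rho_j$ is the identity.

By~\eqref{eq:count}, $|A_0|=|T_i|$, and so $|B_i\setminus A_0|\ge|B_i\setminus T_i|$. Hence, there is an $i$-admissible $\sigma_0$ with $A_0\sigma_0=T_i$. Let $\sigma_j=\rho_j^{-1}\sigma_{j-1}$. Then $A_j\sigma_j=T_i$ for all $j$. Since every $\rho_j$ preserves $B_i$, all the $\sigma_j$ are $i$-admissible.

\emph{Renaming the walk.} Replace the step $e\go{E_{i-1}}e'$ that follows the first $j$ events by $e\sigma_j\go{E_{i-1}}e'\sigma_j$, using Lemma~\ref{lem:basic}(c). It remains to replace each step $e\go{F_j}e'$ by a covert step from $e\sigma_{j-1}$ to $e'\sigma_j$.

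If $F_j$ is a transfer from $x$ to $y$, then $\sigma_j=\sigma_{j-1}$, and Lemma~\ref{lem:rename} gives a transfer from $x\sigma_j$ to $y\sigma_j$. If $F_j\in\E_{i-1}$, then so is the new transfer. Otherwise, $x$ is free, so $x\sigma_j\in T_i$, and $y\sigma_j\notin U_i$. In both cases, the new transfer is covert.

If $F_j$ is opaque, then we apply Lemma~\ref{lem:thin} with $\rho_j$, obtaining an effect $R_j'$. Lemma~\ref{lem:rename} then gives the required step, with effect $\sigma_{j-1}^{-1}R_j'\sigma_j$. For $x\in H_i$, we have $x\rho_j\sigma_j=x\sigma_{j-1}$. So this effect is reflexive, and its active wires outside $U_i$ lie in $P_j\sigma_{j-1}\subseteq T_i$. There are fewer than $m$ of them, and they have no successors in $U_i$. The successors of the wires in $U_i$ have changed only by a permutation of $H_i$, so the effect is still legal on $B_1,\ldots,B_{i-1}$. Thus, the event is covert.

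The new walk starts in $c\sigma_0$, which is $c$ by symmetry, and ends in $d\sigma_k$.
\end{proof}

A renamed blind component need not be a component, as the renaming may exchange wires between blocks. We repair this by further covert events. The point is that merging $x$ into $y$ is the same as merging $y$ into $x$ and then exchanging their names.

\begin{lemma}\label{lem:repair}
Let $d$ lie in a blind $i$-component $K$, and let $\sigma$ be $i$-admissible. Then there is an $i$-walk over $\C_i$ from $d\sigma$ into a blind $i$-component.
\end{lemma}

\begin{proof}
We use induction on the number of wires outside $B_i$ that $\sigma$ maps into $B_i$. If there are none, then $\sigma=\sigma'\sigma''$, with $\sigma'\in\Sym(B_i)$ and $\sigma''\in\Sym(H_i\setminus B_i)$. So $K\sigma=K\sigma''$, which is an $i$-component by Lemma~\ref{lem:basic}(c). It is blind, since $\sigma''$ commutes with $\Sym(B_i)$. As it contains $d\sigma$, a walk with no events suffices.

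Otherwise, choose $y\in H_i\setminus B_i$ with $y\sigma\in B_i$, and $x\in B_i$ with $x\sigma\notin B_i$. By admissibility, $y\sigma\in T_i$. Let $F$ be an unmarked transfer from $x$ to $y$, let $R$ be its effect, and choose a walk
\[
d\go{E_{i-1}}d\go{F}d'\go{E_{i-1}}d'' .
\]
By Lemma~\ref{lem:closed}, $d''\in K$.

Let $\tau=(x\,y)\sigma$. The relation $\sigma^{-1}R\tau$ maps both $x\sigma$ and $y\sigma$ to $x\sigma$, and fixes the other wires of $V$. Thus, it is the effect of a transfer from $y\sigma$ to $x\sigma$, and such a transfer is covert. By Lemmas~\ref{lem:rename} and~\ref{lem:basic}(c), there is an $i$-walk over $\C_i$ from $d\sigma$ to $d''\tau$. The permutation $\tau$ is $i$-admissible, and maps one wire fewer into $B_i$ from outside. The induction hypothesis for $d''$ and $\tau$ completes the walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
For $i\in[\ell]$, let
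\[
\Theta_i=\bigl(E_{i-1}\,\mix(\C_i)\,E_{i-1}\bigr)^\infty .
\]
Legal and covert events act as the identity on $V\setminus G$, so $\Theta_i\in\hull{M}$. Starting from the initial distribution, apply $F,\Theta_1,\ldots,\Theta_\ell$. After $\Theta_i$, the state is almost surely in a $V$-class, which we denote by $c_i$. If some $c_i$ fails to be symmetric with probability greater than $\gamma/(3\ell)$, then $F'=\Theta_1\cdots\Theta_i$ is as required. Assume otherwise. Then, with probability at least $1-\gamma/3$, all the $c_i$ are symmetric. Fix such a sequence $c_1,\ldots,c_\ell$ that has positive probability.

We first show, by downward induction on $i$, that there is an $i$-walk over $\C_i$ from $c_i$ to $c_\ell$. For $i=\ell$, a walk with no events suffices, as $c_\ell$ lies in an $(\ell-1)$-component. Let $i<\ell$. The step $c_i\go{\Theta_{i+1}}c_{i+1}$ and the induction hypothesis give an $(i+1)$-walk over $\C_{i+1}$ from $c_i$ to $c_\ell$. By Lemma~\ref{lem:basic}(b), it expands to an $i$-walk over $\E_i\cup\C_{i+1}$. Lemma~\ref{lem:replay} turns it into an $i$-walk over $\C_i$ from $c_i$ to some $c_\ell\sigma$. By symmetry, $c_\ell\sigma=c_\ell$.

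Next, choose an $\ell$-component all of whose classes are $\go{E_\ell}$ successors of $c_\ell$. Let $d$ be the class that Lemma~\ref{lem:exist} finds in it, and consider an index $i$ such that $d$ lies in a blind $i$-component. The step $c_\ell\go{E_\ell}d$ expands to an $i$-walk over $\E_\ell$. By Lemmas~\ref{lem:replay} and~\ref{lem:repair}, there is an $i$-walk over $\C_i$ from $c_\ell$ into a blind $i$-component $K$. Hence, there is also such a walk from $c_i$ into $K$.

By Proposition~\ref{prop:markov}(b), $c_i$ lies in a bottom component of the relation given by the one-event $i$-walks over $\C_i$. So there is an $i$-walk over $\C_i$ from $K$ back to $c_i$, and Lemma~\ref{lem:closed} implies that $c_i\in K$.

Thus, with probability at least $1-\gamma/3$, the class $c_i$ lies in a blind $i$-component for more than $\ell-m$ indices $i$. By averaging, there is a single $i$ for which this happens with probability at least
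\[
\Bigl(1-\frac{\gamma}{3}\Bigr)\Bigl(1-\frac m\ell\Bigr)\ge\Bigl(1-\frac{\gamma}{3}\Bigr)^2>1-\gamma .
\]
This contradicts Lemma~\ref{lem:rare} for the kernel $F\Theta_1\cdots\Theta_i$.
\end{proof}

\section{The Cost of Probabilistic Determinization}\label{sec:final}

In this section we combine the asymmetries of the different groups, and derive the bounds announced in the introduction.

\subsection{Bounded-Error Automata}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_0$ be a single letter. For $t=1,\ldots,\ell^2$, let $F_t$ be the kernel that Theorem~\ref{thm:stage} gives for the group $G_t$ and the kernel $F_0\cdots F_{t-1}$. Apply $F_0,F_1,\ldots,F_{\ell^2}$ from the initial distribution, and let $c_t$ be the $V_t$-class reached after $F_t$. The later kernels lie in the hull of the words that act as the identity on $V_t$. By Lemma~\ref{lem:action}, the final state belongs to all the classes $c_t$.

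The expected number of indices $t$ such that $c_t$ is not fixed by $\Sym(G_t)$ exceeds $\ell^2\cdot\gamma/(3\ell)\ge m$. Hence, there are a state $s$ and indices $t_1>\cdots>t_m$ such that, for every $k\in[m]$, the state $s$ lies in a $V_{t_k}$-class that is moved by some transposition $(y_k\,z_k)$ of $G_{t_k}$.

Apply Lemma~\ref{lem:confuse} with $V=V_{\ell^2}$ and $R=R_0=\id_V$. We obtain $a,a'<b$ and opaque events $F,F'$ that may lead from $s$ to a common state $s'$. Let $c$ be the $V_{t_b}$-class of $s$. As $t_a,t_{a'}>t_b$, the wires $y_a,z_a,y_{a'},z_{a'}$ are outside $V_{t_b}$. So $F$ lies in the hull of the words that act as the identity on $V_{t_b}$, and $F'$ lies in the hull of those that act as $(y_b\,z_b)$ on $V_{t_b}$. By Lemma~\ref{lem:action}, $s'$ belongs to both $c$ and $c\,(y_b\,z_b)$. These classes are distinct, and hence disjoint, a contradiction.
\end{proof}

\begin{theorem}\label{thm:asym}
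Fix $\varepsilon>0$, and let $n^{-1/4+\varepsilon}\le\gamma\le1$. Every PMW that recognizes $L_n$ with gap $\gamma$ has at least
\[
(\gamma^4n)^{(1/15-o(1))n}=2^{\Omega(n\log n)}
\]
states. In particular, a constant gap requires $n^{(1/15-o(1))n}$ states.
\end{theorem}

\begin{proof}
Take $m=\lfloor(\gamma^4n/\log n)^{1/5}\rfloor$. As $\gamma^4n\ge n^{4\varepsilon}$, we have $\log m=(\frac15-o(1))\log(\gamma^4n)$. Since $\ell\le4m/\gamma$, we also have $8m\ell^4=O(n/\log n)$. So Theorem~\ref{thm:main} applies with $r=(\frac13-o(1))n$, and gives at least $(m!)^{r/m}\ge(m/e)^r$ states.
\end{proof}

\begin{theorem}\label{thm:tight}
For every fixed $0<\gamma\le1$, the worst-case cost of translating an NBW with $n$ states to a PMW with gap $\gamma$ is $2^{\Theta(n\log n)}$. The lower bound holds already over two letters, and also for $\gamma=n^{-1/4+\varepsilon}$, for every fixed $0<\varepsilon\le\frac14$.
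\end{theorem}

\begin{proof}
Every NBW with $n$ states has an equivalent deterministic Rabin automaton with $2^{O(n\log n)}$ states \cite{Saf88}, and this is a PMW with gap $1$.

For the lower bound, fix a map from $\{0,1\}^3$ onto the five letters. Let $L_n'\subseteq\{0,1\}^\omega$ be the set of words whose blockwise image is in $L_n$. It has an NBW with $O(n)$ states, which stores a state of $\A_n$, the part of the current block read so far, and whether the last simulated transition was accepting.

A PMW for $L_n'$ induces a PMW for $L_n$ with the same states and gap. Indeed, choose a block for each letter, and let the transitions on the letter be the paths on that block. The set of paths taken infinitely often determines the set of original transitions taken infinitely often, so the induced condition is a Muller condition. Theorem~\ref{thm:asym}, with $\varepsilon/2$ in place of $\varepsilon$, now gives the bound.
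\end{proof}

\subsection{Resolvable and Semantically Deterministic Automata}

A \emph{resolver} for a nondeterministic automaton $\B$ is a finite-memory randomized strategy that chooses the next transition from the current state, memory state, and letter. It \emph{succeeds with probability $\lambda$} if, on every word in $L(\B)$, the run that it builds is accepting with probability at least $\lambda$. The case $\lambda=1$ gives the stochastically resolvable automata of \cite{HPT25}. Memoryless resolvers give the $\lambda$-resolvable automata of \cite{PPSTTY25}.

\begin{theorem}\label{thm:resolver}
Fix $\varepsilon>0$. Let $\B$ be a nondeterministic Muller automaton for $L_n$ with $N$ states. If $\B$ has a resolver with $k$ memory states that succeeds with probability $\lambda\ge n^{-1/4+\varepsilon}$, then $kN=2^{\Omega(n\log n)}$.
\end{theorem}

\begin{proof}
The product of $\B$ with the resolver, completed by a rejecting sink if needed, is a PMW with at most $kN+1$ states. It accepts words in $L_n$ with probability at least $\lambda$, and other words with probability $0$. So Theorem~\ref{thm:asym} applies with $\gamma=\lambda$.
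\end{proof}

SD B\"uchi and co-B\"uchi automata can be determinized with $2^{O(n)}$ states \cite{AKL21,MH84}, and an exponential blow-up is necessary \cite{AK23}. With one more priority, semantic determinism and randomness together no longer avoid the cost of Safra's construction.

\begin{theorem}\label{thm:sd}
There is a family of SD parity automata with $n+1$ states and three priorities for which every equivalent PMW with a constant gap has $2^{\Omega(n\log n)}$ states.
\end{theorem}

\begin{proof}
In $\A_n$, give priority $2$ to the accepting transition and priority $1$ to the others. Add transitions of priority $3$ from every wire to $q_0$, on every letter. An accepting run, from any state, eventually uses only transitions of $\A_n$. A run of $\A_n$ can wait in $q_0$ and then join it, so the word is in $L_n$. Conversely, on a word in $L_n$, every state can move to $q_0$ and later join an accepting run of $\A_n$. Thus, all states accept $L_n$, the automaton is SD, and Theorem~\ref{thm:asym} applies.
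\end{proof}

\begin{remark}
{\rm We have not optimized the constants $\frac1{15}$ and $\frac14$. The averaging over levels in Section~\ref{sec:force} requires a gap that is at least inverse polynomial, and we do not determine the cost of the translation when the gap is an arbitrarily small positive number.}\hfill\qed
\end{remark}

\end{document}
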